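\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{Corollaryx}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bcalM}{\overline{\mathscr{M}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[Curves of maximal moduli in positive characteristic]{Curves of maximal moduli on K3 surfaces in positive characteristic}
\author{Claude}
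\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-uniruled K3 surface in characteristic at least $5$ contains, for every $g>0$, infinitely many $g$-dimensional families of curves of geometric genus $g$ with maximal variation in moduli. The proof works in any characteristic once the surface has infinitely many rational curves. We also show that the Arbarello--Cornalba Lemma fails on ordinary K3 surfaces in every odd characteristic, which answers a question of Chen and Gounelas in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following work of many authors \cite{MM,BT,BHT,LL}, Chen, Gounelas and Liedtke proved that a K3 surface in characteristic different from $2$ and $3$ contains infinitely many rational curves \cite[Theorem A]{CGL}. They also obtained integral curves of geometric genus $g$ and unbounded degree, for all $g$ in characteristic zero and for $g\le1$ in characteristic at least $5$. In characteristic zero, Chen and Gounelas \cite{CG} then showed that for $g>0$ these curves can be chosen to have unbounded self-intersection and to move with $g$ moduli.

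The higher genus arguments of both papers rely on the Arbarello--Cornalba Lemma \cite{AC}, and \cite{CG} uses the logarithmic Bogomolov--Miyaoka--Yau inequality as well. The corresponding statements in positive characteristic were therefore left open (see \cite[Remark 8.1]{CGL} and \cite[\S\S 1, 4]{CG}). We prove them here for all K3 surfaces that are not uniruled.

\begin{thmA}
Let $X$ be a non-uniruled K3 surface over an algebraically closed field of characteristic $p\ge0$. If $p=2$ or $3$, assume that $X$ contains infinitely many rational curves. Then for every $g>0$ there are integral curves $C_n\subset X$ of geometric genus $g$ with
\[
\lim_{n\to\infty}C_n^2=\infty,
\]
each of which deforms in the expected dimension and with maximal moduli.
\end{thmA}

In other words, the normalisation of $C_n$ lies on a $g$-dimensional component of the space of stable maps to $X$, and this component has $g$-dimensional image in $\bcalM_g$. A uniruled surface has Picard number equal to $b_2$ \cite[\S 2]{Shioda}, so for $p\ge5$ the theorem covers every K3 surface that is not supersingular.

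The proof gives more (Theorem \ref{thm:main}). Up to finitely many exceptions, every rational curve on $X$ lies at bounded distance in $\Pic(X)$ from such a genus $g$ curve. For $g\ge2$, the families can also be made to degenerate to any prescribed stable curve with $3g-3$ nodes, none of them separating.

Let us describe the argument. In \cite{CG} the genus is raised one step at a time, and each step needs the curves of the previous one to move in the expected dimension. This is where the Arbarello--Cornalba Lemma enters. We instead build a nodal union of rational curves of arithmetic genus $g$ and smooth all of its nodes at once. Fixing $g$ suitable nodes forces a deformation to remain a union of rational curves, and these are rigid. Comparison with the usual lower bound for the dimension then shows that every node is smoothed and that the moduli map is generically finite (Proposition \ref{prop:smoothing}). Smoothing unions of rational curves by a dimension count goes back to Bogomolov and Mumford \cite{MM}, and rigid reducible stable maps are central to \cite{BHT,LL}.

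To build such a union one needs rational curves with three distinct points at which to glue. The difficulty is that a priori all rational curves could meet one another at very few points, with high tangency. In place of the logarithmic inequality we use three multiplicatively independent units on the complement of a union $D$ of rational curves. An algebraic relation among them shows that almost every rational curve has at least three branches meeting $D$ (Proposition \ref{prop:three}). This also gives a short new proof of the main theorem of \cite{CG}.

\begin{Corollaryx}
Let $X$ be as in Theorem A, over a field $k$. All but finitely many elliptic curves over $k$ are normalisations of curves in $X$. If $p>0$, then for each $g>0$ there is an integral curve in $X$ whose normalisation is an ordinary curve of genus $g$.
\end{Corollaryx}

At the end of \cite[\S 4]{CG} it is asked whether a map from a smooth curve of positive genus to a K3 surface, deforming in the expected dimension, must have an unramified general deformation. The answer is no, even for normalisation maps of curves with maximal moduli. So the approach through the Arbarello--Cornalba Lemma cannot be carried over as it stands.

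\begin{thmB}
Over any algebraically closed field of odd characteristic there are an ordinary K3 surface $X$ and an integral curve $C\subset X$ of geometric genus $1$ with the following properties. The curve $C$ deforms in the expected dimension and with maximal moduli, and a general deformation of its normalisation map is ramified.
\end{thmB}

We should say what is not proved. The main open problem raised in \cite{CG}, and stated again in \cite{CG2}, is to show that a very general complex K3 surface is not dominated by a product of curves. We do not solve it. Uniruled K3 surfaces are not treated, and we do not show that the normalisation maps in Theorem A can be chosen unramified when $p>0$.

\medskip
\noindent\textbf{Notation.} The field $k$ is algebraically closed of characteristic $p\ge0$. The letter $X$ denotes a projective K3 surface over $k$, and $\rho$ its Picard number. Degrees are taken with respect to a fixed ample divisor $H$. A \emph{rational curve} is an integral curve whose normalisation is $\PP^1$. We write $\nu\colon R^\nu\to X$ for the normalisation map of an integral curve $R\subset X$. Unirulings are allowed to be inseparable. By $\bcalM_1$ we mean the $j$-line $\PP^1$.

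\section{Deformations of unions of rational curves}

For a non-trivial line bundle $L$ on $X$, let $\bcalM_g(X,L)$ be the stack of stable maps $f\colon\Gamma\to X$ of arithmetic genus $g$ with $\OO_X(f_*\Gamma)\cong L$. In every characteristic it is a proper algebraic stack with finite diagonal \cite{AO}. For $g\ge1$, stabilising the source defines a moduli map to the coarse space $\bcalM_g$. We use the terminology of \cite[\S 2]{CG}.

\begin{Definition}
Let $C\subset X$ be an integral curve of geometric genus $g\ge1$, and consider the irreducible components of $\bcalM_g(X,\OO_X(C))$ containing its normalisation map. We say that $C$ deforms
\begin{enumerate}
\item \emph{in the expected dimension} if all of these components have dimension $g$;
\item \emph{with maximal moduli} if one of them has image of dimension at least $g$ in $\bcalM_g$.
\end{enumerate}
\end{Definition}

The next two lemmas are well known. We include proofs in order to have them in the form we need.

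\begin{Lemma}\label{lem:rigid}
Suppose that $X$ is not uniruled.
\begin{enumerate}
\item For each $d$, there are finitely many rational curves of degree at most $d$ on $X$.
\item For any field extension $K/k$, a non-constant morphism $\PP^1_K\to X_K$ has image $R_K$, where $R\subset X$ is a rational curve defined over $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Non-constant morphisms $\PP^1\to X$ of degree at most $d$ are parametrised by a scheme of finite type. Let $T$ be one of its irreducible components, with the reduced structure. If two $k$-points of $T$ had different images in $X$, an irreducible curve in $T$ through both would give a uniruling. Hence $\PP^1\times T\to X$ factors through a single rational curve. Both claims follow.
\end{proof}

\begin{Lemma}[cf.\ {\cite[Theorem 2.11]{CGL}}]\label{lem:lower}
Every irreducible component of $\bcalM_g(X,L)$ has dimension at least $g$.
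\end{Lemma}

\begin{proof}
It suffices to bound the local dimension at an arbitrary point $[f\colon\Gamma\to X]$. Let $W$ be $k$ if $p=0$, and the ring of Witt vectors of $k$ otherwise. The universal deformation ring of $X$ is $S=W[[t_1,\dots,t_{20}]]$. Mark $n$ smooth points of $\Gamma$ so that it becomes a stable pointed curve. Let $A$ be the universal deformation ring over $W$ of the triple consisting of $X$, the pointed curve and $f$.

The pointed curve has $3g-3+n$ unobstructed parameters. Once deformations of the source and target are fixed, the deformations of $f$ are governed by $\HH^0(f^*T_X)$, with obstructions in $\HH^1(f^*T_X)$ (see \cite[II.1]{Kollar}). Since $\chi(f^*T_X)=2-2g$, we get
\[
\dim A\ \ge\ \dim S+(3g-3+n)+(2-2g)\ =\ \dim S+g-1+n .
\]
On any deformation of the triple, the determinant of the perfect complex $Rf_*\OO_\Gamma$ extends $L$. The locus in $\operatorname{Spf}S$ over which a non-trivial line bundle extends is defined by one non-zero equation. This is classical for $p=0$ and is \cite[Th\'eor\`eme 1.6]{Deligne} for $p>0$. So $S\to A$ factors through a quotient of dimension $\dim S-1$, and
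\[
\dim A/\mathfrak m_SA\ \ge\ \dim A-(\dim S-1)\ \ge\ g+n .
\]
Finally, $A/\mathfrak m_SA$ is a completed local ring of a chart that is smooth of relative dimension $n$ over $\bcalM_g(X,L)$.
\end{proof}

We now introduce the maps to be smoothed. No condition is placed on the singularities of the rational curves involved or on their orders of contact.

\begin{Definition}\label{def:admissible}
A morphism $f\colon\Gamma\to X$ from a connected nodal projective curve of arithmetic genus $g\ge1$ is \emph{admissible} if
\begin{enumerate}
\item each irreducible component of $\Gamma$ is isomorphic to $\PP^1$ and maps birationally onto its image;
\item any two components that meet have different images;
\item no node of $\Gamma$ is separating;
\item some curve occurs with multiplicity one in the cycle $f_*\Gamma$.
\end{enumerate}
\end{Definition}

An admissible map is stable, and its automorphism group scheme is trivial. Indeed, an automorphism preserves the component singled out by (4), and is the identity on it by (1). It then preserves each neighbouring component and is the identity there too, and so on through $\Gamma$. There are no infinitesimal automorphisms, because $f$ is generically unramified on each component. Hence $\bcalM_g(X,\OO_X(f_*\Gamma))$ is an algebraic space near $[f]$.

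\begin{Lemma}\label{lem:isolated}
Suppose that $X$ is not uniruled and that $f\colon\Gamma\to X$ is admissible. Let $F\colon\mathcal C\to X$ be a deformation of $f$ over $T=\Spec k[[t]]$. If every component of the geometric generic fibre of $\mathcal C$ has geometric genus zero, then $F$ is the constant deformation.
\end{Lemma}

\begin{proof}
Each node of $\Gamma$ is either smoothed in $\mathcal C$ or extends to a section of nodes. Normalise $\mathcal C$ along these sections, and let $\mathcal C_j$ be the connected components of the result. Each $\mathcal C_j$ is flat and proper over $T$, with connected nodal closed fibre and smooth generic fibre of genus zero.

The line bundle $F^*\OO_X(H)$ has positive degree on the fibres of $\mathcal C_j$. By Lemma \ref{lem:rigid}(2), $F$ therefore maps $\mathcal C_j$ into a rational curve $R_j\subset X$ defined over $k$. All components of the closed fibre of $\mathcal C_j$ then have image $R_j$. By (1) and (2) of Definition \ref{def:admissible}, this fibre consists of a single component, mapping birationally to $R_j$. In particular no node of $\Gamma$ is smoothed.

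As $\mathcal C_j$ is normal, $F$ lifts to a morphism $\mathcal C_j\to R_j^\nu\times T$. This is an isomorphism on closed fibres, hence an isomorphism. A section of nodes now corresponds to a pair of $T$-points of $R_i^\nu$ and $R_j^\nu$ with the same image in $X$, where $R_i\ne R_j$. These points factor through the finite preimages of $R_i\cap R_j$. Since $T$ is reduced, they are constant.
\end{proof}

\begin{Proposition}\label{prop:smoothing}
Suppose that $X$ is not uniruled. Let $f\colon\Gamma\to X$ be an admissible map of arithmetic genus $g$, and let $M$ be an irreducible component of $\bcalM_g(X,\OO_X(f_*\Gamma))$ containing $[f]$. Then
\begin{enumerate}
\item $\dim M=g$;
\item the moduli map $M\to\bcalM_g$ is generically finite onto its image;
\item a general point of $M$ is the normalisation map of an integral curve $C\subset X$ of geometric genus $g$.
\end{enumerate}
In particular, such a curve $C$ deforms in the expected dimension and with maximal moduli.
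\end{Proposition}

\begin{proof}
Replace $M$ by an integral scheme $U$ through $[f]$ that is an irreducible component of a small \'etale neighbourhood of $[f]$ in $M$. To each node $e$ of $\Gamma$ there corresponds a function $q_e$ on $U$, vanishing at $[f]$, such that the universal curve has the form $xy=q_e$ \'etale locally at $e$. After shrinking $U$, the dual graph of the fibre over a point is obtained from that of $\Gamma$ by contracting the edges $e$ with $q_e\neq0$ at that point.

Since $\Gamma$ has rational components, its dual graph has first Betti number $g$. Choose a spanning tree, and let $e_1,\dots,e_g$ be the edges outside it. Over
\[
Z=\{q_{e_1}=\dots=q_{e_g}=0\}\subset U
\]
the dual graphs still have first Betti number $g$, so all components of the fibres have geometric genus zero. By Lemma \ref{lem:isolated}, $Z$ contains no curve through $[f]$. Thus $[f]$ is an isolated point of $Z$, and Krull's theorem gives $\dim U\le g$. Together with Lemma \ref{lem:lower} this proves (1).

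Suppose that some $q_e$ vanishes identically on $U$. The node $e$ is not separating, so we can choose the spanning tree with $e=e_1$. Then $Z$ is defined by $g-1$ equations and $\dim U\le g-1$, which contradicts (1). Hence the general fibre over $U$ is smooth of genus $g$.

The fibre of $U\to\bcalM_g$ through $[f]$ consists of maps whose source has the same stable model as $\Gamma$ (for $g=1$, has $j$-invariant $\infty$). All components of such a source have geometric genus zero. By Lemma \ref{lem:isolated} again, $[f]$ is isolated in this fibre. This proves (2).

Let $m$ be the degree of the geometric generic member of $U$ onto its image. Its image cycle is $m$ times an integral curve. By specialisation of cycles, every multiplicity in $f_*\Gamma$ is divisible by $m$. Condition (4) of Definition \ref{def:admissible} gives $m=1$, which proves (3). The last assertion follows because a general point of $M$ lies on no other component.
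\end{proof}

\section{Units and the construction of the families}

Throughout this section $X$ is not uniruled and contains infinitely many rational curves. Since $\Pic(X)\cong\ZZ^\rho$, a reduced curve $D$ with at least $\rho+j$ irreducible components satisfies
\begin{equation}\label{eq:units}
\operatorname{rank}\ \OO(X\setminus D)^*/k^*\ \ge\ j .
\end{equation}

\begin{Lemma}\label{lem:constant}
A non-constant rational function $u$ on $X$ restricts to a non-constant function on all but finitely many rational curves.
\end{Lemma}

\begin{proof}
Discard the components of the polar divisor $P$ of $u$. Any other curve on which $u$ is constant is a component of the divisor of zeros of $u-c$ for some $c\in k$. Its degree is thus at most $HP$, and we conclude by Lemma \ref{lem:rigid}(1).
\end{proof}

The following is the key step. The cancellation of monomials in its proof is the classical argument for finding the directions of the cosets contained in a subvariety of a torus (see, e.g., \cite{BZ}).

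\begin{Proposition}\label{prop:three}
There is a connected finite union $D\subset X$ of rational curves such that, for all but finitely many rational curves $R\not\subset D$, the set $\nu^{-1}(D)\subset R^\nu$ has at least three points.
\end{Proposition}

\begin{proof}
Let $D_0$ be a union of $\rho+1$ rational curves. By \eqref{eq:units} there is a non-constant unit on $X\setminus D_0$. It is constant on every complete integral curve disjoint from $D_0$, so by Lemma \ref{lem:constant} almost all rational curves meet $D_0$. Some component of $D_0$ therefore meets infinitely many rational curves. Let $D$ be the union of this component and $\rho+2$ other rational curves meeting it. Then $D$ is connected and has $\rho+3$ components.

By \eqref{eq:units} there are units $u_1,u_2,u_3$ on $X\setminus D$ that are multiplicatively independent modulo $k^*$. As $X$ is a surface, they satisfy a relation
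\begin{equation}\label{eq:relation}
\sum_{m\in\Sigma}a_mu^m=0,\qquad u^m=u_1^{m_1}u_2^{m_2}u_3^{m_3},
\end{equation}
where $\Sigma\subset\ZZ^3$ is finite and non-empty and all $a_m\in k^*$.

Let $R\not\subset D$ be a rational curve for which $\nu^{-1}(D)$ has at most two points. Choose a coordinate $z$ on $R^\nu$ with $\nu^{-1}(D)\subset\{0,\infty\}$. Then $\nu^*u_i=c_iz^{w_i}$ with $c_i\in k^*$ and $w_i\in\ZZ$. Each term of \eqref{eq:relation} pulls back to a non-zero monomial in $z$, so two of the terms have the same degree in $z$. This means that $u^{m-m'}$ is constant on $R$ for some $m\ne m'$ in $\Sigma$.

There are finitely many functions $u^{m-m'}$, and none of them is constant on $X$. By Lemma \ref{lem:constant} there are only finitely many such $R$.
\end{proof}

Fix such a $D$. Call a rational curve $R\not\subset D$ \emph{good} if $\nu^{-1}(D)$ has at least three points. All but finitely many rational curves are good.

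\begin{Lemma}\label{lem:big}
There are distinct good curves $R_1,\dots,R_r$ and an integer $N>0$ such that $N(R_1+\dots+R_r)-H$ is linearly equivalent to an effective divisor.
\end{Lemma}

\begin{proof}
Applying \eqref{eq:units} to $\rho+1$ good curves, we find a non-constant function $u$ with divisor $F-F'$. Here $F$ and $F'$ are effective, supported on good curves, and have no common component. Thus $F^2=FF'\ge0$.

By Lemma \ref{lem:constant} there is a good curve $R$, not contained in $F+F'$, on which $u$ is non-constant. The function $\nu^*u$ has a zero, so $R$ meets $F$. Since $R^2\ge-2$, we get
\[
(2F+R)^2\ge 4FR-2>0 .
\]
By Riemann--Roch the effective divisor $2F+R$ is big. Take $R_1,\dots,R_r$ to be its components.
\end{proof}

We can now prove a more precise form of Theorem A.

\begin{Theorem}\label{thm:main}
Let $X$ be a non-uniruled K3 surface containing infinitely many rational curves. Let $G$ be a finite connected graph of first Betti number $g\ge1$, with no separating edge and with all vertices of valence $2$ or $3$. Then there are a finite set $\mathcal B$ of effective divisors and a constant $c>0$ such that the following holds for all but finitely many rational curves $R\subset X$.

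For some $B\in\mathcal B$, the linear system $|R+B|$ contains an integral curve $C$ of geometric genus $g$ such that
\begin{enumerate}
\item $C$ deforms in the expected dimension and with maximal moduli;
\item $C^2\ge c\,HR$;
\item the normalisation map of $C$ specialises to a stable map whose source has rational components and whose dual graph is a subdivision of $G$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $R_1,\dots,R_r$ and $N$ be as in Lemma \ref{lem:big}. After subdividing $G$, we may assume that it has no loops and more than $r$ vertices. Fix a vertex $v_0$. To the vertices $v\neq v_0$ assign distinct good curves $R_v$, among which are $R_1,\dots,R_r$. Let $R$ be any good curve different from these, and put $R_{v_0}=R$. We will construct an admissible map from the curves $R_v$ and the components of $D$.

For each vertex $v$ and each edge $e$ at $v$, choose a point
\[
x_{v,e}\in\nu^{-1}(D)\subset R_v^\nu ,
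\]
using different points for different edges at $v$. This is possible because $R_v$ is good and $v$ has valence at most $3$.

Let $e$ be an edge with ends $v\ne w$, and let $x,y\in D$ be the images of $x_{v,e}$ and $x_{w,e}$. If $x=y$, glue $x_{v,e}$ to $x_{w,e}$. Otherwise, since $D$ is connected, there are components $D_1,\dots,D_s$ of $D$ and points
\[
x=y_0,\ y_1,\ \dots,\ y_s=y\qquad\text{with}\qquad y_{i-1},y_i\in D_i .
\]
Take $s$ minimal, so that the $D_i$ are distinct and $y_{i-1}\ne y_i$ for all $i$. Take a new copy of each $D_i^\nu$, and choose on it points $a_i$ over $y_{i-1}$ and $b_i$ over $y_i$. These two points are distinct. Glue $x_{v,e}$ to $a_1$, glue $b_i$ to $a_{i+1}$ for $i<s$, and glue $b_s$ to $x_{w,e}$.

Doing this for every edge gives a connected nodal curve $\Gamma$ and a morphism $f\colon\Gamma\to X$. The dual graph of $\Gamma$ is a subdivision of $G$, so $\Gamma$ has arithmetic genus $g$ and no separating node. The curves $R_v$ are distinct and not contained in $D$, and the curves in each chain are distinct. Hence components of $\Gamma$ that meet have different images, and each $R_v$ has multiplicity one in $f_*\Gamma$. So $f$ is admissible. Its cycle is
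\[
f_*\Gamma=R+B,\qquad B=\sum_{v\ne v_0}R_v+D',\qquad 0\le D'\le \varepsilon D,
\]
where $\varepsilon$ is the number of edges of $G$. Thus $B$ lies in a finite set independent of $R$.

Proposition \ref{prop:smoothing} now gives a curve $C\in|R+B|$ satisfying (1) and (3). Being integral of positive genus, $C$ has $C^2\ge0$ and is nef. Since $B\ge R_1+\dots+R_r$, the divisor $NC-H$ is linearly equivalent to an effective one. Therefore
\[
NC^2\ge HC\ge HR,
\]
which is (2) with $c=1/N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The surface $X$ contains infinitely many rational curves, by \cite[Theorem A]{CGL} if $p\ne2,3$ and by assumption otherwise. Their degrees tend to infinity by Lemma \ref{lem:rigid}(1). It remains to choose a graph to which Theorem \ref{thm:main} applies. For $g=1$ take a circle. For $g\ge2$ take a circle with $2g-2$ vertices, and add an edge between each pair of opposite vertices.
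\end{proof}

\begin{proof}[Proof of the Corollary]
For $g=1$, the $j$-invariant is non-constant on a family of normalisation maps given by Theorem A. It therefore takes all but finitely many values in $k$.

Now let $p>0$ and $g>0$. For a nodal curve $\Gamma$ with rational components and dual graph $G$, we have $\HH^1(\Gamma,\OO_\Gamma)=\HH^1(G,\mathbb F_p)\otimes k$, so Frobenius acts bijectively on it. Bijectivity of Frobenius on $\HH^1(\OO)$ is an open condition in families. By Theorem \ref{thm:main}(3), the general members of our families are ordinary.
\end{proof}

\begin{Remark}
For $g\ge2$, a stable curve with $3g-3$ nodes is determined by its trivalent dual graph. If none of its nodes is separating, Theorem \ref{thm:main} applied to this graph places the curve in the closure of the image in $\bcalM_g$ of each family constructed.
\end{Remark}

\section{Failure of the Arbarello--Cornalba Lemma}

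In this section $p$ is odd. Fibrewise multiplication maps on elliptic K3 surfaces were used in \cite{BT} to produce rational curves. We use multiplication by $p$, whose differential kills the direction of the fibres.

\begin{proof}[Proof of Theorem B]
Let $\Phi(s_0,s_1;t_0,t_1)$ be a general form of bidegree $(4,4)$. Let $X$ be the double cover $w^2=\Phi$ of $\PP^1\times\PP^1$, with covering involution $\iota$ and ramification curve $\Delta\subset X$. Then $X$ is a K3 surface and $\Delta$ is smooth and irreducible. The two projections give genus one fibrations $\pi,\pi'\colon X\to\PP^1$ with smooth general fibres. The fibration $\pi'$ is not isotrivial, since the restrictions of $\Phi$ to two given values of $t$ can be prescribed arbitrarily.

The space $\HH^2(X,\OO_X)$ is spanned by the \v Cech class $w/(s_0s_1t_0t_1)$. Frobenius multiplies this class by the coefficient of $(s_0s_1t_0t_1)^{p-1}$ in $\Phi^{(p-1)/2}$. That coefficient equals $1$ for $\Phi=(s_0s_1t_0t_1)^2$, so it is non-zero for general $\Phi$. Thus $X$ is ordinary. It follows that $\rho\le20$ \cite{AM}, and so $X$ is not uniruled \cite[\S 2]{Shioda}.

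Let $V\subset X$ be the union of the smooth fibres of $\pi$. Define a morphism $\varphi\colon V\to V$ over $\PP^1$ by the linear equivalence
\[
\varphi(x)\ \sim\ x+\tfrac{p-1}{2}\,(x-\iota x)
\]
on the fibre through $x$. If a point of $\Delta$ is taken as the origin of a fibre, then $\iota$ acts on it as $-1$ and $\varphi$ as multiplication by $p$. So $\varphi$ is surjective, and its differential vanishes on the tangent lines to the fibres of $\pi$. For general $t$, put $E_t=\pi'^{-1}(t)$ and let
\[
f_t\colon E_t\longrightarrow X
\]
be the extension of $\varphi|_{E_t\cap V}$.

We first check that $f_t$ is birational onto its image. The composite $\pi\circ f_t=\pi|_{E_t}$ is the separable double cover with involution $\iota$. If $f_t$ were not birational onto its image, we would therefore have $f_t\circ\iota=f_t$. But the equation $\varphi(\iota x)=\varphi(x)$ reads $2px=0$ on each fibre of $\pi$, so it defines a proper closed subset of $V$. This subset does not contain $E_t\cap V$ for general $t$.

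Next we check that $f_t$ is ramified. The set $\Delta\setminus V$ is finite, so for general $t$ the four points of $E_t\cap\Delta$ lie in $V$. They are the ramification points of $\pi|_{E_t}$. At each of them $E_t$ is tangent to the fibre of $\pi$, and so $df_t=0$ there.

Thus $C_t=f_t(E_t)$ is an integral curve of geometric genus $1$, and its normalisation map $f_t$ is ramified. On a non-uniruled K3 surface every integral curve of geometric genus $1$ deforms in the expected dimension \cite[Proposition 2.9]{CGL}. As $\pi'$ is not isotrivial, the maps $f_t$ form a one-dimensional family with non-constant $j$-invariant. They are therefore dense in an irreducible component of $\bcalM_1(X,\OO_X(C_t))$. For general $t$ this is the only component containing $f_t$, and $C=C_t$ has all the required properties.
\end{proof}

\end{document}
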